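\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\P{\mathbb P}\def\e{\varepsilon}
\def\Os{O_*}
\def\ra{\mathsf a}\def\rb{\mathsf b}\def\rc{\mathsf c}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\gr}{growth}

\begin{document}

\title[Pairwise pivoting]{Smoothed growth exponent for Gaussian elimination with pairwise pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pairwise pivoting factors an $n\times n$ matrix as $A=NU$ by comparing two rows at a time. In the worst case the factors are exponentially large. After a random perturbation of inverse polynomial size, both are at most $\exp(C\sqrt n\log^3n)$ with high probability. On the other hand, there is a ball of well-conditioned matrices, of inverse polynomial radius, on which $N$ exceeds $\exp(c\sqrt{n\log n})$. The smoothed growth factor of pairwise pivoting is therefore $\exp(n^{1/2+o(1)})$. This separates it from partial pivoting and from elimination without pivoting.
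\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns pairwise pivoting, the form of Gaussian elimination that never searches a whole column for its pivot. We (i) prove that a small random perturbation of any matrix makes both factors subexponential, (ii) construct matrices for which a stretched exponential growth survives every small perturbation, and (iii) conclude that the logarithm of the smoothed growth factor has exponent $1/2$.

One object underlies all three statements. Each row exchange enlarges a pivot and shrinks a row by the same factor. The logarithms of these factors form a mass distribution on the lattice of elimination steps. For the upper bound we decompose this mass into level lines, and apply a determinant inequality along each line. This is done twice, for the elimination itself and for a dual recursion in which rows and columns trade places. For the lower bound we arrange a steady transfer of mass through a system of about $\sqrt{n/\log n}$ rows.

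The algorithm is the following. Let $A$ be a real $n\times n$ matrix with rows $A_1,\dots,A_n$, and put $r_{i1}=A_i$. Column $k$ is eliminated by a sweep through the list $r_{kk},\dots,r_{nk}$. Start with $u_{kk}=r_{kk}$, and for $i=k+1,\dots,n$ set
\begin{equation}\label{alg}
(u_{ik},\,r_{i,k+1})=\begin{cases}
\Bigl(r_{ik},\ u_{i-1,k}-\dfrac{u_{i-1,k}(k)}{r_{ik}(k)}\,r_{ik}\Bigr)&\text{if }|r_{ik}(k)|>|u_{i-1,k}(k)|,\\[10pt]
\Bigl(u_{i-1,k},\ r_{ik}-\dfrac{r_{ik}(k)}{u_{i-1,k}(k)}\,u_{i-1,k}\Bigr)&\text{otherwise,}
\end{cases}
\end{equation}
with $0/0=0$. In the first case the site $(i,k)$ is an \emph{exchange}. The \emph{pivot rows} $u_{n1},\dots,u_{nn}$ form an upper triangular matrix $U$. We have $A=NU$, where $N^{-1}$ is the product of the row operations \eqref{alg}. The \emph{growth factor} is
\begin{equation}\label{growth}
\gr(A)=\max\bigl\{\|N\|_{\max},\ \|U\|_{\max}/\|A\|_{\max}\bigr\}.
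\end{equation}
This is the definition used in \cite{Urs}, with $N$ in the role of the lower triangular factor. All arithmetic in this paper is exact.

We first recall what is known for the classical pivoting rules.

\subsection{Growth in Gaussian elimination}
The size of the factors has been the basic quantity in the error analysis of elimination since Wilkinson \cite{Wil}. Under partial pivoting the growth factor can reach $2^{n-1}$, but the experiments of Trefethen and Schreiber \cite{TS} showed that it is small for random matrices. For Gaussian matrices Huang and Tikhomirov \cite{HT} proved a polynomial bound, and Urschel \cite{Urs} obtained the correct order $n^{1/2+o(1)}$. Spielman and Yu \cite{SY} gave a lower bound on the probability of large growth.

Smoothed analysis considers an arbitrary matrix of norm at most one, perturbed by Gaussian noise of standard deviation $n^{-\alpha}$. Without pivoting the growth factor is then polynomial, by Sankar, Spielman and Teng \cite{SST}. For partial pivoting Sankar \cite{San} proved the bound $n^{O(\log n)}$, which Urschel \cite{Urs} lowered to $n^{O(\log\log n)}$.

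\subsection{Pairwise pivoting}
Rule \eqref{alg}, also called neighbor pivoting, goes back to Wilkinson. It is used when access to a whole column is expensive, and its block version is the incremental pivoting of tiled algorithms \cite{BLKD,QG}. Sorensen \cite{Sor} carried out the worst-case analysis. The bound is $2^{n-1}$ for the growth in $U$, and also for the growth in $N$. In contrast with partial pivoting, multipliers of modulus at most one do not keep the left factor bounded.

For random input the evidence has been numerical. Trefethen and Schreiber \cite{TS} found growth in $U$ smaller than $n$ for $n\le1024$. Grigori, Demmel and Xiang \cite{GDX} found it more than linear for larger $n$. Buttari, Langou, Kurzak and Dongarra \cite[Section 3.2.4]{BLKD} stressed that $N$ must be monitored as well, observed that it grows markedly with the number of tiles, and described the stability of the method as poorly understood. To our knowledge no subexponential bound was available for either factor, even for Gaussian matrices.

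The results for the classical rules use the fact that every intermediate matrix is a Schur complement of a row permutation of $A$. This fails for pairwise pivoting, because different rows are reduced by different pivots. We recover a determinant identity only along certain monotone paths of exchanges.

Several of our tools come from earlier work. Hadamard's inequality was applied to products of pivots by Wilkinson \cite{Wil} for complete pivoting and by Foster \cite{Fos} for rook pivoting. Small ball estimates obtained by exposing one row or column at a time are standard in smoothed analysis \cite{San,SST}. The level lines resemble those of Hammersley's process \cite{AD}. Our lower bound example is a singular perturbation of Neville elimination, in which each row is reduced by its neighbor \cite{GP}.

\subsubsection*{Notation and conventions}
The $j$th coordinate of a vector $v$ is $v(j)$, and $e_j$ is the $j$th unit vector. The Euclidean norm and the operator norm are both written $\|\cdot\|$, and $\|\cdot\|_{\max}$ is the largest modulus of an entry. $A_{[k]}$ is the leading $k\times k$ block of $A$. For real $s$, $s_+=\max(s,0)$. Constants $C$ and $c$ are positive, may change from line to line, and are absolute unless a dependence is shown. Throughout, $n\ge2$.

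\section{Results for pairwise pivoting}

Section \ref{s:up} states the upper bound and Section \ref{s:low} the lower bound. Section \ref{s:exp} combines them for Gaussian noise. The three theorems are proved in Section \ref{s:pf}.

\subsection{Upper bound}\label{s:up}
The entries of the matrix need not be centered or identically distributed.

\begin{theorem}\label{th:up}
Let $\sigma,\delta\in(0,1]$. Let the entries of $A$ be independent, with densities bounded by $1/\sigma$. Then with probability at least $1-\delta-\P\{\|A\|>1\}$,
\[
\max\Bigl\{\gr(A),\ \|N\|,\ \|U^{-1}\|,\ \max_{k\le i}\|r_{ik}\|\Bigr\}\le\exp\Bigl(C\sqrt n\,(\log n)^2\log\frac n{\sigma\delta}\Bigr).
\]
\end{theorem}

Randomness is used only to exclude accidentally small entries and nearly singular leading blocks. The rest of the proof, in Sections \ref{s:lines} and \ref{s:reg}, is deterministic.

\subsection{Lower bound}\label{s:low}
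The next theorem holds for every small perturbation, random or not.

\begin{theorem}\label{th:low}
There are constants $\alpha_0$, $c$ and $n_0$ with the following property. For each $n\ge n_0$ there is an $n\times n$ matrix $A^*$ with $\|A^*\|\le1$ such that every $A$ with $\|A-A^*\|\le n^{-\alpha_0}$ satisfies
\[
\|A^{-1}\|\le n^{\alpha_0}\qquad\text{and}\qquad\|N\|_{\max}\ge\exp\bigl(c\sqrt{n\log n}\,\bigr).
\]
\end{theorem}

The construction occupies Section \ref{s:ladder}.

\subsection{The smoothed exponent}\label{s:exp}
Let $\Gamma$ be an $n\times n$ matrix of independent standard Gaussian variables.

\begin{theorem}\label{th:exp}
Fix $\alpha\ge0$. For all large $n$ and every $A^0$ with $\|A^0\|\le1$,
\[
\P\bigl\{\gr(A^0+n^{-\alpha}\Gamma)\le\exp(C_\alpha\sqrt n\log^3n)\bigr\}\ge1-2/n.
\]
If $\alpha\ge\alpha_0+1$, then for all large $n$,
\[
\P\bigl\{\gr(A^*+n^{-\alpha}\Gamma)\ge\exp(c\sqrt{n\log n}\,)\bigr\}\ge1-e^{-n/2}.
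\]
\end{theorem}

Thus for $\alpha\ge\alpha_0+1$ the median growth factor, maximized over $A^0$, equals $\exp(n^{1/2+o(1)})$. In particular there is no smoothed bound that is polynomial, or quasi-polynomial, in $n$ and the inverse noise level. The choice $A^0=0$ gives a subexponential bound in the average case.

\begin{remark}
The lower bound concerns the factor $N$. We do not know whether $U$, or the product $|N||U|$ of the entrywise absolute values that enters componentwise error bounds, can also be superpolynomial under noise. Nor do we prove a lower bound for $A^0=0$. In those cases our results give only the upper bound.\hfill$\triangle$
\end{remark}

\section{Exchanges and their level lines}\label{s:lines}

In this section $r_{ik}(k)\ne0$ for all $k\le i$. We introduce the mass of an exchange and the dual recursion, and then prove the inequalities along level lines.

\subsection{A dual recursion}
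Define
\[
\lambda_{ik}=\log|u_{ik}(k)|,\qquad m_{ik}=\lambda_{ik}-\lambda_{i-1,k}\quad(k<i),\qquad\ell_{ik}=\sum_{j<k}m_{ij}.
\]
The \emph{mass} $m_{ik}$ is positive at exchanges and zero elsewhere. So $\lambda_{ik}$ is nondecreasing in $i$, and $\ell_{ik}$ is nondecreasing in $k$. Put $x_{i1}=A_i$ and
\begin{equation}\label{xrec}
x_{i,k+1}=x_{ik}-\frac{\xi_{ik}}{u_{i-1,k}(k)}\,u_{i-1,k},\qquad\xi_{ik}=x_{ik}(k),\qquad\eta_{ik}=\log|\xi_{ik}|.
\end{equation}
Comparison with \eqref{alg} gives $r_{ik}=\pm e^{-\ell_{ik}}x_{ik}$. Hence
\begin{equation}\label{max}
\lambda_{ik}=\max_{k\le j\le i}(\eta_{jk}-\ell_{jk}),\qquad\ell_{i,k+1}=\max\{\ell_{ik},\ \eta_{ik}-\lambda_{i-1,k}\},
\end{equation}
and
\begin{equation}\label{eta}
\eta_{ik}\le\lambda_{ik}+\ell_{ik}=\lambda_{i-1,k}+\ell_{i,k+1}.
\end{equation}
Expressions that involve $\lambda_{i-1,k}$ are for $k<i$. The inequality in \eqref{eta} is an equality at exchanges and when $i=k$.

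For $i\le n+1$ and $k\le\min(i,n)$, let $w_{ik}$ be the column vector supported on $\{1,\dots,k\}$ with $w_{ik}(k)=1$ and $u_{i-1,j}w_{ik}=0$ for all $j<k$. By \eqref{xrec}, $\xi_{ik}=A_iw_{ik}$.

\begin{lemma}\label{l:dual}
If row $i$ has no exchange in a column before $k$, then $w_{i+1,k}=w_{ik}$. Otherwise, with $c$ the last such column,
\[
w_{i+1,k}=w_{ik}-\frac{\xi_{ik}}{\xi_{ic}}\,w_{ic}.
\]
\end{lemma}

\begin{proof}
In the first case $u_{ij}=u_{i-1,j}$ for $j<k$. In the second, the right-hand side is annihilated by $A_i$, and by $u_{i-1,j}$ for all $j<k$ other than $c$. If $j<k$ and $(i,j)$ is not an exchange, then $u_{ij}=u_{i-1,j}$ and $j\ne c$. If it is an exchange, then $j\le c$ and $u_{ij}$ lies in the span of $A_i$ and the $u_{i-1,j'}$ with $j'<j$. Either way $u_{ij}$ annihilates the right-hand side, which also has the required support and normalization.
\end{proof}

Let $y_{ik}\in\R^n$ have coordinates $A_jw_{ik}$ for $j\ge i$, and $0$ for $j<i$. Its first nonzero coordinate is $y_{ik}(i)=\xi_{ik}$. Let $v_{ik}=e_i$ in the first case of the lemma and $v_{ik}=y_{ic}$ in the second. Then
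\begin{equation}\label{yrec}
y_{i+1,k}=y_{ik}-\frac{\xi_{ik}}{v_{ik}(i)}\,v_{ik}.
\end{equation}
This is \eqref{xrec} with the roles of $i$ and $k$ interchanged, and with the same exchanges.

\subsection{Regular matrices}
For $\tau\ge1$, call $A$ \emph{$\tau$-regular} if all $\xi_{ik}$ are nonzero and, for all $k\le i\le n$,
\[
\|A\|\le1,\qquad\|x_{ik}\|\le\tau|\xi_{ik}|,\qquad\|w_{ik}\|\le\tau|\xi_{ik}|,\qquad\|A_{[k]}^{-1}\|\le\tau.
\]
Until the end of Section \ref{s:reg}, $A$ is $\tau$-regular and $\gamma=\log(2\tau)$.

\begin{lemma}\label{l:inc}
Whenever the quantities are defined:
\begin{enumerate}
\item[(a)] $\|x_{i,k+1}\|\le2\tau|\xi_{ik}|$ and $\|w_{i+1,k}\|\le2\tau|\xi_{ik}|$;
\item[(b)] $\ell_{i+1,k+1}\le\ell_{ik}+\gamma$ and $\lambda_{i+1,k+1}\le\lambda_{ik}+\gamma$;
\item[(c)] $|\eta_{ik}|\le(i-k+1)\gamma$;
\item[(d)] $0\le\ell_{ik}\le(k-1)\gamma$ and $-k\gamma\le\lambda_{ik}\le(k-1)\gamma$.
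\end{enumerate}
\end{lemma}

\begin{proof}
Each $u_{ik}$ is a multiple of some $x_{jk}$, so (a) follows from \eqref{xrec} and Lemma \ref{l:dual}. It implies that $\eta_{i,k+1}$ and $\eta_{i+1,k}$ are at most $\eta_{ik}+\gamma$. By \eqref{eta},
\[
\eta_{i+1,j}-\lambda_{ij}\le\ell_{ij}+\gamma\qquad\text{and}\qquad\eta_{j,k+1}-\ell_{j,k+1}\le\lambda_{j-1,k}+\gamma.
\]
Now \eqref{max} gives (b).

Since $\|w_{ik}\|\ge1$, we have $\eta_{ik}\ge-\gamma$. The rows $u_{k-1,j}$, $j<k$, span the same space as $A_1,\dots,A_{k-1}$. Therefore $\|w_{kk}\|\le1+\|A_{[k-1]}^{-1}\|\le2\tau$ and $\eta_{kk}\le\gamma$. This gives (c). The upper bounds in (d) follow from (b), because $\ell_{i1}=0$ and $\lambda_{i1}\le0$. Finally $\lambda_{ik}\ge\lambda_{kk}=\eta_{kk}-\ell_{kk}\ge-k\gamma$.
\end{proof}

\subsection{Chains}
A \emph{row chain} is a set of exchanges $(i,k_i)$, one for each $i$ in an interval, with $k_i$ strictly increasing. A \emph{column chain} is a set of exchanges $(i_k,k)$, one for each $k$ in an interval, with $i_k$ strictly increasing. Along a chain $i$, $k$ and $i-k$ are monotone. Restricting any of them to an interval therefore leaves a chain, possibly empty.

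For $g\in\R$ define the level lines
\[
\mathcal R_g=\{(i,k):\ell_{ik}\le g+i\gamma<\ell_{i,k+1}\},\qquad\mathcal C_g=\{(i,k):\lambda_{i-1,k}\le g+k\gamma<\lambda_{ik}\}.
\]
A site $(i,k)$ belongs to $\mathcal R_g$ for a set of $g$ of length $m_{ik}$, and likewise for $\mathcal C_g$.

\begin{lemma}\label{l:level}
$\mathcal R_g$ is a row chain and $\mathcal C_g$ is a column chain. Both are empty unless $-2n\gamma\le g\le0$.
\end{lemma}

\begin{proof}
Row $i$ meets $\mathcal R_g$, in a single site, exactly when $-i\gamma\le g<\ell_{ii}-i\gamma$. Column $k$ meets $\mathcal C_g$, in a single site, exactly when $\lambda_{kk}-k\gamma\le g<\lambda_{nk}-k\gamma$. All four endpoints are nonincreasing by Lemma \ref{l:inc}(b), so these rows and columns form intervals. If $(i,k)\in\mathcal R_g$, then $\ell_{i+1,k+1}\le g+(i+1)\gamma$, so the site in the next row has a larger column. If $(i,k)\in\mathcal C_g$, then $\lambda_{i,k+1}\le g+(k+1)\gamma$, so the site in the next column has a larger row. The range of $g$ comes from Lemma \ref{l:inc}(d).
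\end{proof}

The next lemma applies to both \eqref{xrec} and \eqref{yrec}. Say that a nonzero vector $X$ \emph{leads at $t$} if $X(t')=0$ for $t'<t$ and $\|X\|\le\tau|X(t)|$.

\begin{lemma}\label{l:det}
Let $t_a\le\dots\le t_b$ and $s_a<\dots<s_b$ be integers with $t_j\le s_j$ and $t_{j+1}\le s_j+1$. Let $X_{j,t}$ for $t_j\le t\le s_j$, and $Y_{j,t}$ for $t_j\le t<s_j$, be vectors that lead at $t$. Assume that
\begin{itemize}
\item $X_{j,t+1}-X_{j,t}$ is a multiple of $Y_{j,t}$;
\item for $t_{j+1}\le t\le s_j$, either $Y_{j+1,t}$ is a multiple of $X_{j,t}$, or $t<s_j$ and $Y_{j+1,t}=Y_{j,t}$.
\end{itemize}
Put $S=s_b-t_a+1$. Then
\begin{equation}\label{det1}
\sum_{j=a}^b\Bigl(\log\frac{\|X_{j,s_j}\|}{\|X_{j,t_j}\|}\Bigr)_+\le S\log\tau
\end{equation}
and
\begin{equation}\label{det2}
\prod_{j=a}^b|X_{j,s_j}(s_j)|\le\tau^{S-(b-a+1)}\,V,
\end{equation}
where $V$ is the volume spanned by the restrictions of $X_{a,t_a},\dots,X_{b,t_b}$ to the coordinates in $[t_a,s_b]$.
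\end{lemma}

\begin{proof}
Let $s_{a-1}=t_a-1$. For $t\in[t_a,s_b]$ define
\[
P_t=X_{j,t_j},\quad P'_t=X_{j,s_j}\quad\text{if }t=s_j,\qquad P_t=P'_t=Y_{j,t}\quad\text{if }s_{j-1}<t<s_j.
\]
Let $E_t=\spn\{P_{t'}:t'<t\}$. We claim that $Y_{j,t}\in E_{s_j}$ for all $t_j\le t<s_j$. The claim implies $X_{j,t}\in P_{s_j}+E_{s_j}$ for $t_j\le t\le s_j$.

If $t>s_{j-1}$ the claim holds by definition, and this covers $j=a$. If $t\le s_{j-1}$, then $Y_{j,t}$ is $Y_{j-1,t}$ or a multiple of $X_{j-1,t}$. By induction on $j$ it lies in $E_{s_{j-1}+1}\subset E_{s_j}$.

Thus $P'_t-P_t\in E_t$ for every $t$. The two sequences have the same Gram--Schmidt lengths $d_t\le\min(\|P_t\|,\|P'_t\|)$, and the same minor on the coordinates $[t_a,s_b]$. For the second sequence that minor is triangular, so
\[
\prod_td_t\ge\prod_t|P'_t(t)|\ge\tau^{-S}\prod_t\|P'_t\|.
\]
Each term $\log(\|P'_t\|/d_t)$ is at least $(\log(\|P'_t\|/\|P_t\|))_+$, which proves \eqref{det1}. By Hadamard's inequality the minor is also at most $V\prod\|P_t\|$, the product being over $t\notin\{s_a,\dots,s_b\}$. Division by the corresponding $|P_t(t)|$ proves \eqref{det2}.
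\end{proof}

\begin{proposition}\label{p:chain}
Each sum below is over the sites $(i,k)$ of the chain.
\begin{enumerate}
\item[(a)] For a row chain with columns in $[p,q]$,
\[\sum(\eta_{ik}-\eta_{ip}-\gamma)_+\le(q-p+1)\gamma.\]
\item[(b)] For a column chain with rows in $[p,q]$ and columns less than $p$,
\[\sum(\eta_{ik}-\eta_{pk}-\gamma)_+\le(q-p+1)\gamma.\]
\item[(c)] For a column chain with $L$ sites, all with $i-k\le D$,
\[\sum(\eta_{ik}-\eta_{kk})_+\le(2L+D)\gamma\qquad\text{and}\qquad\sum(\eta_{ik}-\eta_{kk})\le2D\gamma.\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (a) apply \eqref{det1} with $X_{j,t}=x_{jt}$, $Y_{j,t}=u_{j-1,t}$, $t_j=p$ and $s_j=k_j$. For a column chain take $X_{j,t}=y_{tj}$, $Y_{j,t}=v_{tj}$ and $s_j=i_j$. These vectors lead at $t$ because $\|y_{tj}\|\le\|w_{tj}\|$. The choice $t_j=p$ gives (b). The choice $t_j=j$ has $S\le L+D$ and gives the first inequality of (c).

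For the second, use \eqref{det2} with $t_j=j$. Here $V$ is the volume of the columns $y_{kk}=Aw_{kk}$, $a\le k\le b$, restricted to the coordinates $[a,i_b]$. Their coordinates in $[a,b]$ form a triangular matrix $H$ with diagonal $(\xi_{kk})$, and their earlier coordinates vanish. The $w_{kk}$ are supported in $[1,b]$, so their coordinates in $(b,i_b]$ form a matrix $ZH$, where $Z$ has at most $D$ rows and $\|Z\|\le\|A_{[b]}^{-1}\|\le\tau$. Hence
\[
V=|\det H|\det(I+Z^TZ)^{1/2}\le(2\tau)^D\prod_{k=a}^b|\xi_{kk}|.
\]
Since $S-L\le D$, the inequality follows.
\end{proof}

\section{Bounds for regular matrices}\label{s:reg}

Integration of Proposition \ref{p:chain} over the level $g$ produces quadratic estimates. These are the source of the exponent $1/2$.

\begin{theorem}\label{th:reg}
If $A$ is $\tau$-regular, then $\eta_{ik}$ and $\ell_{ik}$ are at most $C\gamma\sqrt n\log^2n$ for all $k\le i$.
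\end{theorem}

We use an elementary lemma to pass from averages to pointwise bounds.

\begin{lemma}\label{l:halve}
Let $f$ be a function on an interval of at most $n$ integers, and let $a,b\ge0$. Suppose that $\sum_{t=p}^q(f(t)-f(p)-a)_+^2\le b^2(q-p+1)$ for all $p\le q$. Then $f(q)\le f(p)+C(a+b)\log n$ for all $p\le q$.
\end{lemma}

\begin{proof}
At least half of the points $t\in[p,q]$ satisfy $q-t\le(q-p)/2$. One of these has $f(t)\le f(p)+a+\sqrt2\,b$. Replace $p$ by this point and repeat. We reach $q$ in at most $1+\log_2n$ steps.
\end{proof}

The first application shows that $\ell_{ik}$ is almost decreasing in $i$.

\begin{lemma}\label{l:mono}
With $\Theta=C\gamma\sqrt n\log n$, we have $\ell_{ik}\le\ell_{jk}+\Theta$ whenever $k\le j\le i$.
\end{lemma}

\begin{proof}
Fix $K$ and let $f(i)=\ell_{iK}$ for $i\ge K$. Let $K\le p\le q$. For an exchange $(i,k)$ with $k<K$ and $p\le i\le q$, \eqref{eta} gives
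\[
\eta_{ik}-\eta_{pk}\ge(\lambda_{i-1,k}+\ell_{i,k+1})-(\lambda_{p-1,k}+\ell_{p,k+1})\ge\ell_{i,k+1}-f(p).
\]
Apply Proposition \ref{p:chain}(b) to the part of $\mathcal C_g$ in this region and integrate over $g$:
\[
\sum_{i=p}^q\sum_{k<K}m_{ik}\bigl(\ell_{i,k+1}-f(p)-\gamma\bigr)_+\le2n\gamma^2(q-p+1).
\]
The inner sum is at least $\int_0^{f(i)}(s-f(p)-\gamma)_+\,ds=\frac12(f(i)-f(p)-\gamma)_+^2$. Now use Lemma \ref{l:halve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
\emph{The bound on $\eta$.} Let $f(k)=\max_i\eta_{ik}$. Fix $p\le q$ and put $H=f(p)+2\gamma$, so that $H\ge\gamma$. Proposition \ref{p:chain}(a), integrated over the lines $\mathcal R_g$, gives
\begin{equation}\label{energy}
\sum_{k=p}^q\sum_{j>k}m_{jk}(\eta_{jk}-H)_+\le2n\gamma^2(q-p+1).
\end{equation}
Given $k$, let $i$ attain $f(k)$. At an exchange $(j,k)$ with $j\le i$, Lemma \ref{l:mono} gives $\eta_{jk}\ge\lambda_{jk}+\ell_{ik}-\Theta$. The same lemma gives $\lambda_{kk}+\ell_{ik}-\Theta\le\eta_{kk}\le H$. The inner sum in \eqref{energy} is therefore at least
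\[
\int_{\lambda_{kk}}^{\lambda_{ik}}(s+\ell_{ik}-\Theta-H)_+\,ds=\tfrac12(\lambda_{ik}+\ell_{ik}-\Theta-H)_+^2\ge\tfrac12(f(k)-\Theta-H)_+^2.
\]
Since $f(1)\le0$, Lemma \ref{l:halve} yields $f(k)\le C\gamma\sqrt n\log^2n$.

\emph{The bound on $\ell$.} For $h\ge0$ let $D(h)$ be the largest value of $i-k+1$ among sites with $\ell_{ik}>h$, and $0$ if there is none. We show that
\begin{equation}\label{halving}
D(h+\Theta+10\gamma\sqrt n)\le D(h)/2.
\end{equation}
As $D(0)\le n$, at most $1+\log_2n$ applications of \eqref{halving} finish the proof.

Assume $D=D(h)\ge1$. Let $F(s)=\frac12(s-h)_+^2$ and $\mathcal E_k=\sum_{i\ge k}F(\ell_{ik})$, so $\mathcal E_1=0$. Then
\[
\mathcal E_{k+1}-\mathcal E_k=\sum_{i>k}\bigl[F(\ell_{i,k+1})-F(\ell_{ik})\bigr]-F(\ell_{kk}).
\]
Only exchanges with $i-k\le D$ contribute to the sum. By the equality cases of \eqref{eta},
\[
F(\ell_{i,k+1})-F(\ell_{ik})=\int_{\lambda_{i-1,k}}^{\lambda_{ik}}(\eta_{ik}-s-h)_+\,ds,\qquad F(\ell_{kk})=\int_{\lambda_{kk}}^\infty(\eta_{kk}-s-h)_+\,ds.
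\]
The intervals $[\lambda_{i-1,k},\lambda_{ik})$ are disjoint and lie above $\lambda_{kk}$. Sum over $k<K$, substitute $s=g+k\gamma$, and write $z_k=g+k\gamma+h$. This gives
\begin{equation}\label{EK}
\mathcal E_K\le\int_{-2n\gamma}^0\ \sum_{\substack{(i,k)\in\mathcal C_g\\k<K,\ i-k\le D}}\bigl[(\eta_{ik}-z_k)_+-(\eta_{kk}-z_k)_+\bigr]\,dg.
\end{equation}

All values of $\eta$ here have modulus at most $(D+1)\gamma$, by Lemma \ref{l:inc}(c). Split the chain into three parts and use Proposition \ref{p:chain}(c).
\begin{itemize}
\item Where $z_k\le-(D+1)\gamma$, the summand is $\eta_{ik}-\eta_{kk}$. This part contributes at most $2D\gamma$.
\item Where $|z_k|<(D+1)\gamma$, there are at most $2D+2$ sites and the summand is at most $(\eta_{ik}-\eta_{kk})_+$. This part contributes at most $9D\gamma$.
\item Where $z_k\ge(D+1)\gamma$, the summand vanishes.
\end{itemize}
Hence $\mathcal E_K\le22n\gamma^2D$ for every $K$.

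Let $D'\ge1$ be the left side of \eqref{halving}, attained at $(i,k)$. By Lemma \ref{l:mono}, all $D'$ indices $j\in[k,i]$ have $\ell_{jk}>h+10\gamma\sqrt n$. Thus $50n\gamma^2D'\le\mathcal E_k\le22n\gamma^2D$, which proves \eqref{halving}.
\end{proof}

\section{A ladder of small rows}\label{s:ladder}

We now construct a matrix for which the list of active rows begins with a geometric progression of very small rows, and for which elimination keeps making them smaller. The notation of Sections \ref{s:lines} and \ref{s:reg} is not used here.

It helps to restate a sweep. Call a row a \emph{record} if it is first in the list, or if its entry in the current column exceeds all earlier ones in modulus. A non-record is reduced by the latest record and keeps its place. A record is reduced by the next record and takes the place of that record. The last record becomes the pivot row.

\begin{example}\label{ex}
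Let $Q$ be large. Display three columns before the bar and the remaining entries after it. Consider the rows
\[
(1,0,0\mid a),\qquad Q(1,1,0\mid b),\qquad(2Q,\tfrac25Q,Q^2\mid Q^2c),
\]
followed by $Q^3$ times three rows of the same form, with $a_+,b_+,c_+$ in place of $a,b,c$. After three sweeps the rows left in the list are
\[
a-a_+,\qquad\tfrac45Q(b-b_+),\qquad\tfrac54Q^2(c-c_+)-\tfrac12Q(b-b_+).
\]
Up to a relative error of order $1/Q$, each row has been reduced by its counterpart in the next triple. In addition, the second row has passed a factor $5/4$ to the third.\hfill$\triangle$
\end{example}

We run this operation in parallel along the whole progression. The main point is that errors accumulate only polynomially.

Put $\e=n^{-C_0}$. We write $\Os(z)$ for a number, vector or matrix of norm at most $n^Cz$, where $C$ does not depend on $C_0$. The constant $C_0$ is fixed last, large enough for the finitely many comparisons of powers of $\e$ below, and then $n$ is taken large. Let
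\[
T=\Bigl\lfloor\tfrac1{30}\sqrt{n/\log(1/\e)}\Bigr\rfloor,\qquad K=\Bigl\lfloor\frac{n-3T}{9T}\Bigr\rfloor,\qquad R=3KT,\qquad f_i=\e^{-3i/K}.
\]
Then $K\ge T$, and $1\le f_i\le5/4$ for $0\le i\le3T+2$.

The first $3R$ columns are grouped into \emph{rounds} $t=1,\dots,R$ of three columns each. Three rounds form a \emph{cycle}, and $K$ cycles form a \emph{stage}. There are $3T$ rows called \emph{rungs}. Rungs $3J-2$, $3J-1$ and $3J$ enter at the first round of stage $J$, and $t_i$ denotes the round at which rung $i$ enters.

In a round of stage $J$ we put $m=3J$. Rungs $1,\dots,m$ take part in that round, together with three \emph{auxiliary rows}, which have the indices $m+1,m+2,m+3$ and serve in that round only. The positions in the matrix are
\begin{equation}\label{pos}
i+3(t_i-1)\ \text{ for rung }i,\qquad i+3(t-1)\ \text{ for auxiliary row $i$ of round }t.
\end{equation}
These fill the first $3T+3R\le n$ rows. All other rows, and all columns after the first $3R$, will be zero. The \emph{role} of index $i$ in round $t$ is the number $\rho\in\{1,2,3\}$ congruent to $i+t$ modulo $3$. Put $h_1=(1,0,0)$, $h_2=(1,1,0)$ and $h_3=(0,0,1)$.

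\subsection{A reference system}
By Lemma \ref{l:small}(b) and a union bound, there is a $T\times R$ matrix $G$ with entries in $[-1,1]$ such that every square submatrix on consecutive rows and consecutive columns has inverse $\Os(1)$. Write $G^t$ for its $t$th column.

For $j\le J$ let $\beta^J_{j,t}$ be the vector in $e_j+\spn\{e_{j+1},\dots,e_J\}$ that is orthogonal to the $J-j$ columns of $G$ immediately before $G^t$. If $t$ is round number $q+1$ of stage $J$, set
\[
\beta_{j,t}=\begin{cases}\beta^{J-1}_{j,t},&j<J-q,\\ \beta^J_{j,t},&J-q\le j\le J,\\ e_j,&j>J.\end{cases}
\]
The columns needed exist because $K\ge T$. Let $B_t$ be the $T\times T$ unit upper triangular matrix with these rows, and let $x_{j,t}=\beta_{j,t}G^t$ for $j\le J$.

\begin{lemma}\label{l:ref}
$B_t$, $B_t^{-1}$, $x_{j,t}$ and $1/x_{j,t}$ are $\Os(1)$. For $t<R$ in stage $J$,
\begin{equation}\label{beta}
\beta_{j,t+1}=\beta_{j,t}-\frac{x_{j,t}}{x_{j+1,t}}\,\beta_{j+1,t}\quad(j<J),\qquad\beta_{j,t+1}=\beta_{j,t}\quad(j\ge J).
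\end{equation}
\end{lemma}

\begin{proof}
The choice of $G$ bounds $\beta_{j,t}$ and $x_{j,t}$. It also bounds $1/x_{j,t}$, which is an entry of the inverse of one of the square submatrices. The right side of \eqref{beta} has the support, normalization and orthogonality that define the left side.

Consider the $J\times J$ matrix with rows $\beta^J_{j,t}$. For $l\ge2$, take the combination of the $J-l+1$ columns before $G^t$ that equals $1$ at $l$ and vanishes on $(l,J]$. It is $\Os(1)$, and its product with $\beta^J_{j,t}$ is $1$ for $j=l$ and $0$ otherwise. So this matrix has inverse $\Os(1)$. Finally $B_t$ is block triangular, and its at most three diagonal blocks are diagonal blocks of such triangular matrices or of the identity.
\end{proof}

In round $t$ abbreviate $x_i=x_{\lceil i/3\rceil,t}$ for $i\le m$, and put $x_i=1$ for the auxiliary indices. Let $Z^0_t$ be the $(m+3)\times3$ matrix whose $i$th row is $x_ih_\rho$, where $\rho$ is the role of $i$.

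If $Z=Z_t^0+\Os(\e)$, any three consecutive rows of $Z$ form a matrix with inverse $\Os(1)$. For $i\le m$ let $q_{i1}(Z),q_{i2}(Z),q_{i3}(Z)$ be the coefficients that express row $i$ in terms of rows $i+1,i+2,i+3$. Let $M(Z)$ be the $3T\times3T$ matrix whose $i$th row is
\[
e_i-\sum_{d\le3,\ i+d\le m}q_{id}(Z)\,e_{i+d}\quad(i\le m),\qquad e_i\quad(i>m).
\]
With $\mathbf B_t=B_t\otimes I_3$, equation \eqref{beta} says that $M(Z_t^0)=\mathbf B_{t+1}\mathbf B_t^{-1}$. Hence $\mathbf B_{t+1}^{-1}M(Z)\mathbf B_t=I+\Os(\e)$. A product of at most $n$ such factors is again $I+\Os(\e)$. So whenever $Z'_t=Z_t^0+\Os(\e)$ uniformly in $t$,
\begin{equation}\label{prod}
M(Z'_{t-1})\cdots M(Z'_s)=\mathbf B_t\mathbf B_s^{-1}+\Os(\e)=\Os(1)\qquad(s\le t\le R).
\end{equation}

\subsection{The matrix}
Each participating row has a nominal size $\bar s_i$ and a nominal correction $\bar\pi_i$. Rungs $3J-2,3J-1,3J$ enter with sizes $\e^5,\e^4,\e^3$. Auxiliary row $m+d$ has size $\e^{-d}\bar s_m$. Entering rungs and auxiliary rows have $\bar\pi_i=0$. With $\varrho_i=\bar s_{i-1}/\bar s_i$, the values are updated at the end of each round by
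\begin{equation}\label{nominal}
\begin{aligned}
\text{role }2:&\quad\bar s_i\mapsto\bar s_i/f_i,\\
\text{role }3,\ i\ge2:&\quad\bar s_i\mapsto f_{i-1}\bar s_i,\qquad\bar\pi_i\mapsto\bar\pi_i-2\varrho_i(1-1/f_{i-1}).
\end{aligned}
\end{equation}
Nothing else changes. A cycle multiplies the size of each rung by $f_{i-1}/f_i=\e^{3/K}$, and a stage multiplies it by $\e^3$. Thus $\bar s_i=\e^{m+3-i}$ at the start of every stage. At all times
\[
\e/2\le\varrho_i\le2\e\qquad\text{and}\qquad\bar\pi_i=\Os(\e).
\]
Every row has size between $\e^5/2$ and $2$ when it first takes part.

Let $Z_t$ agree with $Z_t^0$, except that a row $i\ge2$ of role $3$ is replaced by
\begin{equation}\label{Z}
\bigl(x_{i-1}[2\varrho_i-\bar\pi_i],\ \ x_{i-1}[2\varrho_i(1-1/f_{i-1})-\bar\pi_i],\ \ x_i\bigr).
\end{equation}
Put $P_t=M(Z_{t-1})\cdots M(Z_1)=\mathbf B_t+\Os(\e)$. Define an $n\times n$ matrix $\hat A$ by giving its three columns of round $t$. On the rungs they equal $P_t^{-1}$ times the first $m$ rows of $Z_t$, padded with zero rows. On the auxiliary rows of round $t$ they equal the last three rows of $Z_t$. Elsewhere they vanish. In particular a rung vanishes in the rounds before it enters, and $\hat A=\Os(1)$.

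The matrix we want is $\bar A$. It is obtained by multiplying each row of $\hat A$ by its nominal size in the first round in which it takes part.

Define ideal rows $\bar y_i$ as follows. For an entering rung or an auxiliary row, $\bar y_i$ is its row of $\hat A$. At the end of round $t$ replace $\bar y_i$ by $\bar y_i-\sum_dq_{id}(Z_t)\bar y_{i+d}$, for $i\le m$. In the columns of rounds $t$ and later, the ideal rungs at the start of round $t$ equal $P_t$ times the rungs of $\hat A$. Hence the $\bar y_i$ are $\Os(1)$, vanish in all earlier rounds, and have the entries $Z_t$ in round $t$.

Let the \emph{window} $W(i,t)$ consist of the $3(t-t_i)$ rows of $\hat A$ that follow rung $i$. It ends at position $i+3(t-1)$. By \eqref{pos}, $W(i,t+1)$ contains the rows with indices $i+1,i+2,i+3$ in round $t$, and also their windows if they are rungs. Consequently, at the start of round $t$,
\begin{equation}\label{affine}
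\bar y_i\in\mathcal A(i,t):=(\text{rung $i$ of }\hat A)+\spn W(i,t).
\end{equation}

\begin{lemma}\label{l:window}
The restriction of $W(i,t)$ to the columns of rounds $t_i,\dots,t-1$ has inverse $\Os(1)$.
\end{lemma}

\begin{proof}
Replacing all $Z_t$ by $Z_t^0$ changes $\hat A$ by $\Os(\e)$, so it suffices to treat that case. Then rung $i$ has the entries $G^t(\lceil i/3\rceil)h_\rho$ in each round $t\ge t_i$. Use $h_1,h_2,h_3$ as a basis in each round. The matrix splits, according to the row position modulo $3$, into three copies of one scalar matrix. Its rows, in order, are row $1$ of $G$, the unit vectors $e_t$ for $t$ in stage $1$, row $2$ of $G$, the unit vectors of stage $2$, and so on. Row $J$ of $G$ is set to zero before stage $J$.

The window meets each copy in $t-t_i$ consecutive rows, beginning with row $\lceil i/3\rceil$ of $G$ or with $e_{t_i}$. If $d$ of them are rows of $G$, the others are $e_{t_i},\dots,e_{t-d-1}$. All $d$ rows have entered by round $t-d$. The matrix is therefore block triangular. Its diagonal blocks are an identity matrix and a $d\times d$ submatrix of $G$ on consecutive rows and columns.
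\end{proof}

\subsection{Stability of the ladder}

\begin{proposition}\label{p:ladder}
Let $\|A-\bar A\|\le\e^9$. At the start of each round $t\le R$, the list of active rows of $A$ has the following properties.
\begin{enumerate}
\item[(a)] It begins with $m+3$ rows $s_i(y_i+\pi_iy_{i-1})$, where $s_i>0$, $\pi_1=0$, the $y_i$ vanish in all earlier rounds, and
\begin{equation}\label{hyp}
\|y_i-\bar y_i\|\le\e^{7/4},\qquad|\pi_i-\bar\pi_i|\le t\e^{3/2},\qquad|\log(s_i/\bar s_i)|\le t\e^{1/4}.
\end{equation}
\item[(b)] The rows that have not taken part in an earlier round are at the end of the list, in their original order. Each is within $(1+1/n)^t\e^9\le3\e^9$ of its row of $\bar A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a row that takes part for the first time we choose $s_i=\bar s_i$ and $\pi_i=0$. Then (b) gives $\|y_i-\bar y_i\|\le6\e^4$. This settles $t=1$. Assume the statement up to round $t<R$. The exponents hidden in $\Os$ below come only from \eqref{hyp} and the preceding lemmas, so they do not depend on $t$.

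\smallskip
\emph{Step 1: the three sweeps.} Write $\hat y_i=y_i+\pi_iy_{i-1}$. Let $\ra,\rb,\rc$ be consecutive active rows with roles $1,2,3$ and indices $i-2,i-1,i$. A subscript $+$ refers to the next triple. Put
\[
z_a=s_{i-2}x_{i-2},\quad z_b=s_{i-1}x_{i-1},\quad z_c=s_ix_i,\quad f=f_{i-1},\quad\chi=\varrho_is_i/s_{i-1}=1+\Os(\e^{1/4}).
\]
Each term of the sequence $z_a,z_b,z_c,z_{a+},\dots$ is $\Os(\e)$ times the next. By \eqref{Z} and \eqref{hyp}, the entries in round $t$ are
\begin{gather*}
\ra=z_a[(1,0,0)+\Os(\e)],\qquad\rb=z_b[(1,1,0)+\Os(\e)],\\
\rc=\bigl(\chi z_b[2+\Os(\e^{1/2})],\ \ \chi z_b[2-2/f+\Os(\e^{1/2})],\ \ z_c[1+\Os(\e)]\bigr).
\end{gather*}

In the first column all rows are records. The sweep produces, in this order,
\[
\ra'\in\ra+\R\rb,\qquad\rb'=\rb-\mu\rc,\qquad\rc'\in\rc+\R\ra_+,
\]
with $\mu=1/(2\chi)+\Os(\e^{1/2})$. Their entries are
\begin{gather*}
\ra'=z_a[(0,-1,0)+\Os(\e)],\qquad\rb'=\bigl(0,\ z_b[1/f+\Os(\e^{1/2})],\ -\mu z_c[1+\Os(\e)]\bigr),\\
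\rc'=\bigl(0,\ \rc(2)+z_b\Os(\e),\ z_c[1+\Os(\e)]\bigr).
\end{gather*}

In the second column $\ra'$ and $\rb'$ are records. The row $\rc'$ is not, because $\nu=\rc'(2)/\rb'(2)=2\chi(f-1)+\Os(\e^{1/2})$ has modulus below $0.6$. The sweep produces, in this order,
\[
\ra''\in\ra'+\R\rb',\qquad\rc''=\rc'-\nu\rb',\qquad\rb''\in\rb'+\R\ra'_+.
\]
With $\phi=1+\mu\nu=f+\Os(\e^{1/2})$, their third entries are
\[
-f\mu\frac{z_az_c}{z_b}[1+\Os(\e^{1/2})],\qquad\phi z_c[1+\Os(\e)],\qquad-\mu z_c[1+\Os(\e)].
\]
The first of these has modulus $|z_b|$, up to a factor $n^{\pm C}$.

In the third column, therefore, $\ra''$ and $\rc''$ are records and $\rb''$ is not. The sweep produces, in this order,
\[
\ra'''\in\ra''+\R\rc'',\qquad\rb'''=\rb''+[\mu/\phi+\Os(\e)]\rc'',\qquad\rc'''\in\rc''+\R\ra''_+.
\]
Since $1-\mu\nu/\phi=1/\phi$, substitution gives
\begin{equation}\label{out}
\begin{aligned}
\ra'''&\in\ra+\spn\{\rb,\rc,\ra_+\},\\
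\rb'''&\in[1/\phi+\Os(\e)]\rb+\spn\{\rc,\ra_+,\rb_+\},\\
\rc'''&\in\phi\rc-\nu\rb+\spn\{\ra_+,\rb_+,\rc_+\}.
\end{aligned}
\end{equation}

If the list begins with role $2$, the same computation applies with $\ra$ absent. If it begins with role $3$, the first row is reduced in turn by $\ra_+,\ra'_+,\ra''_+$, and \eqref{out} holds for it with $\phi=1$ and $\nu=0$. The $i$th output depends only on the first $i+3$ rows, so \eqref{out} describes all of the first $m$ outputs.

\smallskip
\emph{Step 2: the waiting rows.} Among the first $m+3$ rows, the last records of the three sweeps are
\[
(\rc,\rb',\ra''),\qquad(\ra_+,\rb',\rc'')\qquad\text{or}\qquad(\rb_+,\ra'_+,\rc''),
\]
according as index $m+1$ has role $1$, $2$ or $3$. Their leading entries are at least $n^{-C}\e^5$ in modulus, and their other entries in the round are $\Os(1/\e)$ times the leading one. The leading entries of any later row in the three sweeps are then $\Os(\e^9)$, $\Os(\e^8)$ and $\Os(\e^7)$. So no later row is a record, and the rows displayed are the pivot rows.

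They span the same space as $y_{m+1}+\Os(\e)\hat y_m$, $y_{m+2}$ and $y_{m+3}$. These three vectors form a matrix with inverse $\Os(1)$ in round $t$, and they are $\Os(\e)$ in later columns. Reduction by them removes the error of a waiting row in round $t$, and changes its remaining error by $\Os(\e)$ times the old one. This proves (b) for round $t+1$.

\smallskip
\emph{Step 3: sizes and corrections.} By \eqref{out}, the $i$th output equals
\begin{equation}\label{out2}
g_is_i\Bigl(\hat y_i-\kappa_i\hat y_{i-1}+\sum_{d=1}^3\Os(1)\,\hat y_{i+d}\Bigr).
\end{equation}
Here $g_i$ is within $\Os(\e^{1/2})$ of the factor applied to $\bar s_i$ in \eqref{nominal}. We have $\kappa_i=\nu s_{i-1}/(\phi s_i)=\Os(\e)$ for role $3$ and $i\ge2$, and $\kappa_i=0$ otherwise. The last three coefficients are $\Os(1)$ because the output vanishes in round $t$.

For role $3$ and $i\ge2$, the entries in Step 1 give
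\[
\frac\nu\phi=\frac{\rc'(2)}{\rb(2)+\mu[\rc'(2)-\rc(2)]}=\frac{\rc(2)}{z_b}+\Os(\e).
\]
By \eqref{Z} and \eqref{hyp} it follows that
\[
\kappa_i=2\varrho_i(1-1/f_{i-1})-\bar\pi_i+\pi_i+\Os(\e^{7/4}).
\]
Thus $\pi_i-\kappa_i$ is within $\Os(\e^{7/4})$ of the updated $\bar\pi_i$. The old error in $\pi_i$ has cancelled.

Let $Z'_t=Z^0_t+\Os(\e)$ be the matrix of entries of the $y_i$ in round $t$, and put $v_i=y_i-\sum_dq_{id}(Z'_t)y_{i+d}$. The vector \eqref{out2} is a combination of $y_{i-2},\dots,y_{i+3}$ that vanishes in round $t$. Subtract multiples of $v_{i-2}$, $v_{i-1}$ and $v_i$ to remove its first three terms. What remains is a combination of $y_{i+1},y_{i+2},y_{i+3}$ that vanishes in round $t$, hence is zero. So \eqref{out2} equals
\[
g_is_i\bigl([1+\Os(\e)]v_i+[\pi_i-\kappa_i+\Os(\e^2)]v_{i-1}+\Os(\e^2)v_{i-2}\bigr),
\]
with terms of index below $1$ absent. We write this as $s_i'(v_i+\pi'_iv_{i-1}+\Os(\e^2))$, where
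\[
s'_i=g_is_i[1+\Os(\e)],\qquad\pi'_i=\pi_i-\kappa_i+\Os(\e^2),\qquad\pi'_1=0.
\]
These satisfy the last two bounds of \eqref{hyp} for round $t+1$. Define $y'_1,y'_2,\dots$ successively so that the $i$th output is exactly $s'_i(y'_i+\pi'_iy'_{i-1})$. They vanish in the rounds up to $t$. Since $|\pi'_i|\le1/2$, we have uniformly in $i$
\begin{equation}\label{ynew}
y'_i=y_i-\sum_{d=1}^3q_{id}(Z'_t)\,y_{i+d}+\Os(\e^2).
\end{equation}

\smallskip
\emph{Step 4: accumulation of errors.} Equation \eqref{ynew} has now been established in every round up to $t$. By the inclusion of windows noted before \eqref{affine}, we can write each rung $y_i$ at the start of round $s\le t+1$ as an element of $\mathcal A(i,s)$ plus an error. The matrix $E_s$ of these errors satisfies $E_1=\Os(\e^2)$ and
\[
E_{s+1}=M(Z'_s)E_s+\Os(\e^2).
\]
The last term includes the errors of auxiliary rows and of entering rungs. By \eqref{prod}, $E_{t+1}=\Os(\e^2)$.

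Let $\bar y'_i$ be the ideal row at the start of round $t+1$. By \eqref{affine}, $y'_i-\bar y'_i$ is a combination of the rows in $W(i,t+1)$ plus $\Os(\e^2)$. It vanishes in rounds $t_i,\dots,t$. Lemma \ref{l:window} shows that the coefficients of the combination are $\Os(\e^2)$. Hence $\|y'_i-\bar y'_i\|=\Os(\e^2)\le\e^{7/4}$, and the induction is complete.
\end{proof}

\section{Proofs of the main results}\label{s:pf}

\begin{proof}[Proof of Theorem \ref{th:up}]
We have $x_{ik}=vA$, where the row vector $v$ has $v(i)=1$ and depends only on the first $k-1$ columns of $A$. Thus $\xi_{ik}$ is the product of $v$ with an independent column of $A$. By induction on $k$, all $\xi_{ik}$ are almost surely nonzero. On the event $\|A\|\le1$ we have $\|x_{ik}\|\le\|v\|$. Also $\xi_{ik}=A_iw_{ik}$, where $w_{ik}$ depends only on the first $i-1$ rows. Lemma \ref{l:small} and a union bound give
\[
\P\{\|A\|\le1\text{ and $A$ is not $\tau$-regular}\}\le\frac{4n^{5/2}+2n^3}{\sigma\tau}\le\frac{6n^3}{\sigma\tau}.
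\]

Take $\tau=6n^3/(\sigma\delta)$ and suppose that $A$ is $\tau$-regular. Then $\|r_{ik}\|\le\|x_{ik}\|\le\tau e^{\eta_{ik}}$, and every row of $U$ is one of the $r_{ik}$. The $k$th column of $U^{-1}$ is $w_{n+1,k}/u_{nk}(k)$. By Lemma \ref{l:inc}(a) and \eqref{eta}, its norm is at most $2\tau e^{\ell_{nk}}$. Finally $N=AU^{-1}$ and $\|A\|_{\max}\ge|\xi_{11}|\ge1/\tau$. Theorem \ref{th:reg} now bounds all the quantities in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Increase every singular value of $\bar A$ by $2\e^9/3$ and call the result $A'$. If $\|A-A'\|\le\e^9/3$, then $\|A^{-1}\|\le3\e^{-9}$ and Proposition \ref{p:ladder} applies.

At the start of round $R$, the active rows restricted to the remaining columns form a square matrix $X$ of order $n'\le12T+3$. Its first row is $s_1y_1=\Os(\e^{3T})$, so $\|X^{-1}\|\ge n^{-C}\e^{-3T}$. The trailing block of $U$ equals $QX$, where $Q$ represents the remaining sweeps. All multipliers have modulus at most one, so $\|Q\|\le n2^{n'}$. Therefore
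\[
\|N\|\ge\frac{\|U^{-1}\|}{\|A^{-1}\|}\ge\frac{\|X^{-1}\|}{\|Q\|\,\|A^{-1}\|}\ge n^{-C}\,2^{-12T}\e^{9-3T}.
\]
Since $T\ge c\sqrt{n/\log n}$, this gives $\|N\|_{\max}\ge\exp(c\sqrt{n\log n})$.

The factor $N$ does not change when $A$ is multiplied by a nonzero scalar, and $A'=\Os(1)$. The theorem follows with $A^*=\e A'$ and $\alpha_0=11C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
We use the standard bound $\P\{\|\Gamma\|>3\sqrt n\}\le e^{-n/2}$ \cite[Theorem II.13]{DS}. For the first claim apply Theorem \ref{th:up} to $(A^0+n^{-\alpha}\Gamma)/(4\sqrt n)$, with $\sigma=n^{-\alpha-1/2}/4$ and $\delta=1/n$. The growth factor is invariant under this scaling. The second claim follows from Theorem \ref{th:low}, because $3n^{1/2-\alpha}\le n^{-\alpha_0}$ for $n\ge9$.
\end{proof}

\appendix
\section{Facts about small ball probabilities}

\begin{lemma}\label{l:small}
Let $k\le n$. Let a random vector $a\in\R^k$ and a random $k\times k$ matrix $B$ each have independent entries with densities bounded by $1/\sigma$.
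\begin{enumerate}
\item[(a)] For a fixed $v\ne0$ and $t>0$, $\ \P\{|v\cdot a|\le t\|v\|\}\le2t\sqrt n/\sigma$.
\item[(b)] For $\tau>0$, $\ \P\{\|B^{-1}\|>\tau\}\le2n^2/(\sigma\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $j$ with $|v(j)|\ge\|v\|/\sqrt n$ and condition on the other coordinates of $a$. In (b), $B$ is almost surely invertible. The norm of the $j$th column of $B^{-1}$ is the reciprocal of the distance from row $j$ of $B$ to the span of the other rows. If $\|B^{-1}\|>\tau$, one of these distances is below $\sqrt n/\tau$. Apply (a) to a normal vector of the other rows and sum over $j$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis. Hammersley's interacting particle process and longest increasing subsequences. \emph{Probab. Theory Related Fields}, 103:199--213, 1995.

\bibitem{BLKD} A.~Buttari, J.~Langou, J.~Kurzak, and J.~Dongarra. A class of parallel tiled linear algebra algorithms for multicore architectures. \emph{Parallel Comput.}, 35:38--53, 2009. arXiv:0709.1272.

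\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces, Vol.~I}, pages 317--366. North-Holland, 2001.

\bibitem{Fos} L.~V. Foster. The growth factor and efficiency of Gaussian elimination with rook pivoting. \emph{J. Comput. Appl. Math.}, 86:177--194, 1997.

\bibitem{GP} M.~Gasca and J.~M. Pe\~na. Total positivity and Neville elimination. \emph{Linear Algebra Appl.}, 165:25--44, 1992.

\bibitem{GDX} L.~Grigori, J.~W. Demmel, and H.~Xiang. CALU: a communication optimal LU factorization algorithm. \emph{SIAM J. Matrix Anal. Appl.}, 32:1317--1350, 2011.

\bibitem{HT} H.~Huang and K.~Tikhomirov. Average-case analysis of the Gaussian elimination with partial pivoting. \emph{Probab. Theory Related Fields}, 189:501--567, 2024.

\bibitem{QG} E.~S. Quintana-Ort\'i and R.~A. van de Geijn. Updating an LU factorization with pivoting. \emph{ACM Trans. Math. Software}, 35(2), 2008.

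\bibitem{San} A.~Sankar. \emph{Smoothed analysis of Gaussian elimination}. PhD thesis, MIT, 2004.

\bibitem{SST} A.~Sankar, D.~A. Spielman, and S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. \emph{SIAM J. Matrix Anal. Appl.}, 28:446--476, 2006.

\bibitem{Sor} D.~C. Sorensen. Analysis of pairwise pivoting in Gaussian elimination. \emph{IEEE Trans. Comput.}, C-34:274--278, 1985.

\bibitem{SY} D.~A. Spielman and X.~Yu. Large growth happens: Gaussian elimination with partial pivoting on random matrices. arXiv:2610.08701, 2026.

\bibitem{TS} L.~N. Trefethen and R.~S. Schreiber. Average-case stability of Gaussian elimination. \emph{SIAM J. Matrix Anal. Appl.}, 11:335--360, 1990.

\bibitem{Urs} J.~Urschel. On the growth factor of random matrices. arXiv:2610.06785, 2026.

\bibitem{Wil} J.~H. Wilkinson. Error analysis of direct methods of matrix inversion. \emph{J. ACM}, 8:281--330, 1961.

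\end{thebibliography}
\end{document}
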